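\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\mathrm{id}}

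\begin{document}
\title{On sheets for classical $\theta$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the sheets of the $\theta$-groups attached to periodic gradings of the classical Lie algebras. We classify them, find the nilpotent orbits that they contain, and show that their orbit spaces under the full isometry group are smooth schemes covered by affine spaces. We also compute all their singularities. These are given by binomial equations attached to a graph, and the graphs that occur are exactly those that can be drawn in a book with zero, one or two pages, according to the type of the grading. In particular Im Hof's smoothness theorem fails for every order $m\geq3$. A sheet can be non-normal, and it can be normal and singular.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A $\ZZ_m$-grading of a complex reductive Lie algebra $\fg$ gives rise to a $\theta$-group, that is, to the action of the connected group $G_0$ on $V=\fg_1$, \cite{Vi}. This class contains the adjoint representations ($m=1$) and the isotropy representations of symmetric spaces ($m=2$). The orbits of a $\theta$-group come in families called \emph{sheets}: these are the irreducible components of the sets $V_{(d)}$ of points whose orbit has dimension $d$.

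For $m=1$ sheets are well understood. Borho and Kraft classified them in terms of Levi subalgebras and rigid nilpotent orbits, \cite{BK,Bo}, and Katsylo proved that they have geometric quotients, \cite{Ka}. For the classical Lie algebras, Kempken and Spaltenstein made rigidity and induction explicit, \cite{Ke,Sp}, and Im Hof proved that all sheets are smooth, \cite{IH}. The sheets through a given nilpotent element and their transverse slices are described in \cite{PT,To}. For $m=2$, Bulois deduced smoothness in the classical types from Im Hof's theorem, \cite{Bu}, and Bulois and Hivert replaced parabolic induction by slice induction, \cite{BH}. Sheets in the enhanced and exotic modules have recently been classified in \cite{ACEST}.

Much less is known for $m\geq3$. Popov showed that every sheet has a dense Jordan class, \cite{Po}. Carnovale, Esposito and Santi proved that Jordan classes are smooth and that sheets are unions of them, and they extended slice induction to all $\theta$-groups, \cite{CES}. Their criterion reduces the description of sheets to deciding which Jordan classes meet a given Slodowy slice. They also exhibited two obstacles to the earlier methods. The centralizer of a semisimple element need not be a Levi factor of a homogeneous parabolic subalgebra. Moreover the dimension of the adjoint orbits can vary along a sheet of $V$, so such a sheet need not lie in a sheet of $\fg$.

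We describe the sheets for all gradings of the classical Lie algebras. The exceptional algebras and the triality gradings of $\mathfrak{so}_8$ are not treated. We work with the group $K$ obtained from $G_0$ by replacing its special orthogonal factors, if any, by orthogonal ones, and we call the $K$-saturation of a sheet a \emph{$K$-sheet}. We parametrize the $K$-sheets and give combinatorial rules for the rigid orbits and for the nilpotent orbits in a $K$-sheet, extending those of Kempken and Spaltenstein. We also prove an analogue of Katsylo's theorem: every $K$-sheet has a smooth geometric quotient, glued from one affine space for each of its nilpotent orbits.

The local geometry is quite different from that for $m\leq2$. Let $\Gamma$ be a graph on the ordered set $\{0,\dots,\ell\}$, without loops but possibly with multiple edges. Take variables $z_1,\dots,z_\ell$ and one variable $\xi_\alpha$ for each edge, and let $Z_\Gamma$ be the variety
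\begin{equation}\label{eq:ZG}
\xi_\alpha^2=z_{v+1}z_{v+2}\cdots z_w\qquad\text{for each edge $\alpha$ with endpoints $v<w$.}
\end{equation}
We show that a $K$-sheet is everywhere smoothly equivalent to some $Z_\Gamma$. It is therefore a local complete intersection, and its normalization has quotient singularities. To each family of gradings we attach a number $o\in\{0,1,2\}$, and we prove that the graphs which occur are exactly those that fit in a book with $o$ pages. Both the orthogonal and the symplectic Lie algebras have singular sheets for every $m\geq3$.

Our method is to replace the Slodowy slice by a space of Hermitian matrices with polynomial entries. This is a graded, Hermitian form of the slices of Arnold and Mirkovi\'c--Vybornov, \cite{Ar,MV}; related models of ungraded orthogonal and symplectic slices appear in \cite{To,LWW}. The use of invariant factors as coordinates on a sheet is classical for $\mathfrak{gl}$, see e.g.\ \cite{Bon}. The main new step is Proposition \ref{prop:two}: a matrix in the slice whose orbit has the smallest possible dimension splits into blocks of size at most two. We prove it by computing the trace of the duality on an extension group in two ways. The results of Im Hof and Bulois are not used, and are recovered as special cases.

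In \S\ref{sec:prel} we translate classical $\theta$-groups into the language of graded modules. The slice is studied in \S\ref{sec:local}, where Theorem \ref{thm:slice} gives the equations of its locus of constant orbit dimension. The main results are in \S\ref{sec:sheets}: Theorem \ref{thm:param} on the parametrization, Theorem \ref{thm:geometry} on local structure and quotients, and Theorems \ref{thm:pages} and \ref{thm:smooth} on the singularities that occur. Appendix \ref{app} passes from $K$ back to $G_0$.

\section{Preliminaries on classical $\theta$-groups}\label{sec:prel}

\subsection{Graded modules with a form}
Fix an integer $n\geq1$, a number $\kappa\in\{0,\frac12\}$ and signs $(\varepsilon,\eta)\neq(-1,-1)$. Put $n_0=n$ if $\eta=1$ and $n_0=2n$ if $\eta=-1$. Let $E=\bigoplus_{a\in\kappa+\ZZ}E_a$ be a graded complex vector space with finite-dimensional components, and $T$ an automorphism of $E$ of degree $n$. Let $\langle\,,\rangle$ be a non-degenerate $\varepsilon$-symmetric bilinear form that pairs $E_a$ with $E_{-a}$, and for which the adjoint of $T$ is $\eta T$.

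Let $\widetilde\fk$ and $\widetilde V$ be the spaces of endomorphisms of degree $0$ and $1$ commuting with $T$. We denote by $K\subset\widetilde\fk$ the group of isometries, by $\fk$ its Lie algebra, and by $V\subset\widetilde V$ the space of self-adjoint elements.

An element of $\widetilde V$ is a representation of the cyclic quiver with vertex set $(\kappa+\ZZ)/n\ZZ$, which we draw on the circle $\mathbb R/n\ZZ$. We call the points $0$ and $n/2$ the \emph{ends} of the quiver, and give them the signs $\varepsilon$ and $\varepsilon\eta$. An end that is a vertex contributes an orthogonal or a symplectic factor to $K$, according to its sign. An end that is the midpoint of an arrow contributes a symmetric or an exterior square to $V$. The other vertices and arrows come in pairs, and contribute general linear groups and spaces of linear maps. Ends of sign $+1$ are called \emph{orthogonal}, and $o$ denotes their number.

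By \cite[\S7]{Vi}, see also \cite{YY} and the table in \cite[\S3.2]{LVX}, the linear groups $(K^\circ,V)$ are the $\theta$-groups of the orthogonal and symplectic Lie algebras (triality excluded) and of the outer automorphisms of $\mathfrak{sl}$. For outer involutions one has to replace $\mathfrak{sl}$ by $\mathfrak{gl}$, which adds a trivial summand to $V$. With the names used in \cite{LVX}, the correspondence is as follows.
\[
\begin{array}{c|c|l|l}
o&(\varepsilon,\eta)&\mathfrak{so},\ \mathfrak{sp}\quad(m=n)&\mathfrak{sl},\text{ outer}\quad(m=2n)\\ \hline
2&(1,1)&n\text{ even: BDI, CI}&n\text{ odd: }{}^2\mathrm{AI}\\
1&(1,-1)&n\text{ odd}&n\text{ even}\\
0&(-1,1)&n\text{ even: DII, CII}&n\text{ odd: }{}^2\mathrm{AII}
\end{array}
\]
Inner automorphisms of $\mathfrak{sl}$ are simpler, and are dealt with in Remark \ref{rem:typeA}.

Let $R=\CC[u,T^{\pm1}]$, graded by $\deg u=1$ and $\deg T=n$, with the involution $u^*=u$, $T^*=\eta T$. We set
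\[
t=u^nT^{-1},\qquad y=t^{-1},\qquad \tr(f)=f+f^*,
\]
so that $R_0=\CC[t]$. We write $\deg_u$ for the degree as a polynomial in $u$. The leading coefficient of a non-zero homogeneous element is a unit, so homogeneous elements admit division with remainder and greatest common divisors.

Modules will be $R$-modules graded by $\kappa+\ZZ$, morphisms will have degree $0$, and $\ext=\dim\Ext^1$. A \emph{form} on a module is a form as above for which $u$ is self-adjoint. Each $x\in V$ makes $E$ into a module $M_x$ with a form, on which $u$ acts as $x$. It is the orthogonal sum of its \emph{nilpotent part} and its \emph{invertible part}, on which $u$ is nilpotent and bijective respectively.

\subsection{Segments and nilpotent orbits}
A \emph{segment} is a pair $I=(a,b)$ with $a\leq b$ in $\kappa+\frac12+\ZZ$. Its length is $b-a$. We compare segments by inclusion of the closed intervals $[a,b]$, so a segment of length zero is a point. A \emph{translate} is always a translate by a multiple of $n$.

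Let $P_a$ be the free module with one generator in degree $a+\frac12$. We identify $I$ with the module $P_a/u^{b-a}P_a$. The indecomposable nilpotent modules are the segments of positive length, up to translation. The dual of $(a,b)$ is $(-b,-a)$, so $(a,b)$ is self-dual when $a+b=kn$ for an integer $k$. We call it \emph{orthogonal} if moreover $\varepsilon\eta^k=1$, that is, if its midpoint is an orthogonal end. Orthogonal segments exist only when $\varepsilon=1$.

The following facts are well known, cf.\ \cite{DW} and \cite[\S3.3]{LVX}.

\begin{lemma}\label{lem:orbits}
\begin{itemize}
\item[$(i)$] Two elements $x,x'\in V$ are $K$-conjugate if and only if $M_x\cong M_{x'}$.
\item[$(ii)$] In a nilpotent module with a form, every segment has the same multiplicity as its dual, and a self-dual segment that is not orthogonal has even multiplicity.
\end{itemize}
\end{lemma}
\begin{proof}
If $g\colon M_x\to M_{x'}$ is an isomorphism with adjoint $g^\top$, then $h=g^\top g$ is a self-adjoint automorphism of $M_x$. It has a square root that is a polynomial in $h$, and $gh^{-1/2}\in K$. This proves $(i)$. A module $M$ with a form is self-dual. If $a+b=kn$, the multiplicity of $(a,b)$ in $M$ is the rank of the $\varepsilon\eta^k$-symmetric form $\langle v,u^{b-a-1}T^{-k}w\rangle$ on $M_{a+1/2}\cap\ker u^{b-a}$. This proves $(ii)$.
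\end{proof}

\subsection{Dimensions of extension groups}
Let $I=(a,b)$, and let $D\in\CC[y]$ satisfy $D(0)=1$ and $n\deg D\leq b-a$. Then $u^{b-a}D\in R$, and we set
\[
I[D]=P_a/u^{b-a}DP_a .
\]
The nilpotent part of $I[D]$ is the segment $(a,b-n\deg D)$, which we call its \emph{remainder}.

\begin{lemma}\label{lem:div}
Let $I[D]$ and $J[D']$ have remainders $N$ and $N'$, and assume $\deg D\leq\deg D'$. Then
\[
\ext(I[D],J[D'])\leq\ext(I,J),\qquad\ext(J[D'],I[D])\leq\ext(J,I).
\]
Both are equalities if and only if $D$ divides $D'$ and, in case $\deg D<\deg D'$, no translate of $N'$ is properly contained in $N$.
\end{lemma}
\begin{proof}
Write $I=(a,b)$ and $J=(a',b')$. Let $\delta,\delta'$ be the degrees of $D,D'$, and $\rho,\rho'$ the lengths of $N,N'$. The two extension groups are the components of degree $c=b-a'$ and $c=b'-a$ of $R/(u^{b-a}D,u^{b'-a'}D')$. Let $\varphi_c(l)$ be the number of integers $0\leq j<l$ congruent to $c$ modulo $n$. The component of degree $c$ has dimension
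\[
\deg\gcd(D,D')+\min\big(\varphi_c(\rho),\varphi_c(\rho')\big)\leq\min\big(\delta+\varphi_c(\rho),\delta'+\varphi_c(\rho')\big),
\]
and the right-hand side is the corresponding dimension for $I$ and $J$. Equality means that $D\mid D'$ and that $\varphi_c(\rho)\leq\varphi_c(\rho')$ if $\delta<\delta'$.

For $c=b-a'$, the inequality $\varphi_c(\rho)>\varphi_c(\rho')$ says that $N$ contains a translate of $N'$ whose left endpoint is not that of $N$. For $c=b'-a$ it says the same with right endpoints.
\end{proof}

\begin{lemma}\label{lem:between}
Let $a'<a\leq b'<b$, and put $M=(a,b)\oplus(a',b')$ and $M^\sharp=(a,b')\oplus(a',b)$. For every segment $X$,
\[
\ext(X,M^\sharp)\leq\ext(X,M),\qquad\ext(M^\sharp,X)\leq\ext(M,X).
\]
Both are equalities if and only if no translate of $X$ lies strictly between $(a,b')$ and $(a',b)$.
\end{lemma}
\begin{proof}
By the previous proof, $\ext(X,(a,b))$ counts the translates $(c,d)$ of $X$ with $c<a\leq d<b$, and $\ext((a,b),X)$ counts those with $a<c\leq b<d$. Hence the first difference counts the translates with $a'\leq c<a$ and $b'\leq d<b$. The second counts those with $a'<c\leq a$ and $b'<d\leq b$. These two sets together form the rectangle $[a',a]\times[b',b]$ without its corners $(a,b')$ and $(a',b)$.
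\end{proof}

\section{A local study of sheets}\label{sec:local}

\subsection{A slice of Hermitian matrices}\label{subsec:slice}
Fix a nilpotent $e\in V$ and write $M_e=I_1\oplus\dots\oplus I_r$, where $I_i=(a_i,b_i)$ has length $\lambda_i$ and $0<\lambda_1\leq\dots\leq\lambda_r$. By Lemma \ref{lem:orbits} there is an involution $\sigma$ of the indices such that $I_{\sigma i}$ is dual to $I_i$, and such that $\sigma i=i$ exactly when $I_i$ is orthogonal. Put $p_i=-a_i$ and consider the spaces of $r\times r$ matrices
\[
\cM=\{C\mid C_{ij}\in R_{p_i+p_j}\},\qquad\Lambda=\{B\mid B_{ij}\in R_{p_i-p_j}\}.
\]
We write $(C^\dagger)_{ij}=C_{ji}^*$ and $\iota(C)=\varepsilon C^\dagger$, and call $C\in\cM$ \emph{Hermitian} if $\iota(C)=C$. A matrix $A\in\cM$ is a morphism $\bigoplus P_{p_j}\to\bigoplus P_{-p_i}$, and $M_A$ denotes its cokernel.

Choose a Hermitian $A^0$ whose only non-zero entries are monomials $A^0_{i,\sigma i}$ with $\deg_u=\lambda_i$. Then $M_{A^0}\cong M_e$. Let
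\[
\widetilde\cL=\{C\in\cM\mid\deg_uC_{ij}<\min(\lambda_i,\lambda_j)\},\qquad\cL=\widetilde\cL^{\,\iota},\qquad\cS=A^0+\cL .
\]
Translating the segments amounts to a congruence by a diagonal matrix of powers of $T$, and we do this freely.

Let $A\in A^0+\widetilde\cL$. If $g_1,\dots,g_r$ are the generators of $M_A$, the elements $u^kg_i$ with $k<\lambda_i$ form a basis over $\CC[T^{\pm1}]$. Expand $v^\dagger A^{-1}w$ in decreasing powers of $u$ and take the coefficient of $u^{-1}T^0$. This defines a pairing between $M_{\iota A}$ and $M_A$. It is perfect, as one sees by reducing $A$ to diagonal shape with homogeneous elementary operations. For $A\in\cS$ it is a form on $M_A$. In particular the conditions in Lemma \ref{lem:orbits}~$(ii)$ are also sufficient for the existence of a form.

Let $\cP\to\cS$ be the principal $K$-bundle of pairs $(A,\phi)$, where $\phi\colon M_A\to E$ is a graded isometry commuting with $T$. Define $\mu\colon\cP\to V$ by $\mu(A,\phi)=\phi u\phi^{-1}$. Finally, put
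\[
\cE(A)=\cM/(\Lambda A+A\Lambda^\dagger)=\Ext^1(M_A,M_A),\qquad\Phi_A(B)=BA+AB^\dagger .
\]

\begin{lemma}\label{lem:slice}
\begin{itemize}
\item[$(i)$] The map $\widetilde\cL\to\cE(A)$ is surjective for all $A\in\cS$, and bijective for $A=A^0$.
\item[$(ii)$] If $x=\mu(A,\phi)$, the involution $\iota$ of $\cE(A)\cong\widetilde V/[\widetilde\fk,x]$ is induced by taking adjoints.
\item[$(iii)$] The morphism $\mu$ is smooth. Its image contains $e$ and is stable under $K\times\CC^*$.
\item[$(iv)$] The orbit of $\mu(A,\phi)$ has dimension at least $\dim K\cdot e$, with equality if and only if
\begin{equation}\label{eq:stat}
\Phi_A(\Lambda)\cap\cL=0 .
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
Give a monomial with $\deg_u=k$ in position $(i,j)$ the weight $2k-\lambda_i-\lambda_j$. Then $A^0$ has weight $0$ and $\widetilde\cL$ has negative weights. The monomials outside $\widetilde\cL$ span $\Lambda A^0+A^0\Lambda^\dagger$, and each of them is $BA^0$ or $A^0B^\dagger$ for a monomial $B$. Replacing $A^0$ by $A$ adds only terms of smaller weight. Since weights are bounded below, $(i)$ follows.

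Both $\cE(A)$ and $\widetilde V/[\widetilde\fk,x]$ classify first-order deformations of $M_A$. The pairing above is also defined over the dual numbers, and it identifies the deformation in the direction $\iota C$ with the dual of the deformation in the direction $C\in\widetilde\cL$. This gives $(ii)$.

Taking fixed points of $\iota$, we see that $\cL\to V/[\fk,x]$ is surjective with kernel $\Phi_A(\Lambda)\cap\cL$. Hence $d\mu$ is surjective and $(iv)$ holds. For $z\in\CC^*$, the substitution $A_{ij}(u,T)\mapsto z^{\lambda_i+\lambda_j}A_{ij}(z^{-2}u,T)$ preserves $\cS$ and multiplies the action of $u$ on $M_A$ by $z^2$. The rest of $(iii)$ now follows from Lemma \ref{lem:orbits}~$(i)$.
\end{proof}

We call $A\in\cS$ \emph{stationary} if it satisfies \eqref{eq:stat}. Stationary matrices form a closed subset of $\cS$, which is a transverse slice to $K\cdot e$ in $V_{(d)}$ for $d=\dim K\cdot e$.

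\subsection{Reduction to blocks of size two}
Join two indices $i\neq j$ when $A_{ij}\neq0$, and call the connected components the \emph{blocks} of $A$. If $A$ is stationary, then so is its submatrix on each block.

\begin{proposition}\label{prop:two}
Every block of a stationary matrix $A$ has at most two elements. If $\sigma i\neq i$, then $\{i,\sigma i\}$ is a block and $A_{ii}=0$.
\end{proposition}
\begin{proof}
Suppose $\sigma i\neq i$, and let $H$ be diagonal with entries $1$ at $i$, $-1$ at $\sigma i$ and $0$ elsewhere. Then $\Phi_{A^0}(H)=0$, so $\Phi_A(H)$ lies in $\cL$ and must vanish. This proves the second claim. We may now assume that $\sigma=\id$, $\varepsilon=1$ and that $A$ has a single block. We must show $r\leq2$.

\smallskip\noindent
{\it Step 1. We may assume that $u$ divides $A$ and that the $p_i$ are distinct modulo $n$.}
Choose an even integer $L>2r$. Replace $n$ by $nL$ and $R$ by $\CC[v,T^{\pm1}]$, where $u=v^L$. Put
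\[
p'_i=Lp_i+i,\qquad\lambda'_i=L\lambda_i+2i,\qquad\Delta=\diag(v,v^2,\dots,v^r),\qquad A'=\Delta A\Delta .
\]
Comparing exponents of $v$ modulo $L$ gives $\cM'=\Delta\cM\Delta$ and $\Lambda'\subset\Delta\Lambda\Delta^{-1}$. For $i\leq j$, the inequality $Lk+i+j<\lambda'_i$ is equivalent to $k<\lambda_i$, so $\cL'=\Delta\cL\Delta$. Since $\Phi_{A'}(\Delta B\Delta^{-1})=\Delta\Phi_A(B)\Delta$, the matrix $A'$ is stationary. It has a single block and the required properties, and the $p'_i$ are integers. We drop the primes.

\smallskip\noindent
{\it Step 2. Let $\chi(A)$ be the trace of $\iota$ on $\cE(A)$. Then $\chi(A)-\chi(A^0)\geq r-1$.}
The kernel of $\widetilde\cL\to\cE(A)$ is $\iota$-stable, and by \eqref{eq:stat} it has no non-zero Hermitian element. So $\iota$ acts on it as $-1$, and by Lemma \ref{lem:slice}~$(i)$ its dimension is $\chi(A)-\chi(A^0)$. The kernel contains $HA-AH$ for every constant diagonal matrix $H$. As $A$ has a single block, $HA-AH$ vanishes only when $H$ is scalar.

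\smallskip\noindent
{\it Step 3. We have $\chi(A)-\chi(A^0)\leq r/2$.}
Since $u$ divides $A$, the nilpotent part $N$ of $M_A$ is a sum of $r$ segments $(-p_i,-p_i+\rho_i)$ with $\rho_i>0$. Let $\sigma_N$ be the involution attached to $N$, and $c$ its number of transpositions. We show that $\chi(A)-\chi(A^0)=c$.

By Lemma \ref{lem:slice}~$(ii)$, $\chi(A)$ is the sum of contributions $\chi_N$ and $\chi_{\rm inv}$ of the nilpotent and invertible parts, and $\chi_N$ can be computed on the space $\widetilde\cL$ attached to $N$. Only diagonal positions contribute. Position $(i,i)$ has a basis of monomials $u^{2p_i-nk}T^k$ with $0\leq2p_i-nk<\rho_i$, on which $\iota$ acts by $\eta^k$. Put $x_i=(2p_i-\rho_i)/n$. Let $F(k)=k$ if $\eta=1$ and $F(k)=(-1)^k/2$ if $\eta=-1$, so that $F(k)-F(k-1)=\eta^k$. Then
\begin{equation}\label{eq:chi}
\chi_N=\sum_iF(\lfloor2p_i/n\rfloor)-\sum_iF(\lfloor x_i\rfloor).
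\end{equation}
The same formula, with $\lambda_i$ in place of $\rho_i$, gives $\chi(A^0)$.

If $\sigma_N$ fixes $i$, then $x_i$ is an integer, which is even when $\eta=-1$. The same holds for all the numbers $(2p_i-\lambda_i)/n$. If $\sigma_N$ exchanges $i$ and $j$, then $\rho_i=\rho_j\equiv p_i+p_j$ modulo $n$. Thus $x_i+x_j$ is an even integer, while $x_i\notin\ZZ$ by Step 1, and so $\lfloor x_i\rfloor+\lfloor x_j\rfloor=x_i+x_j-1$. Therefore \eqref{eq:chi} gives
\[
\chi_N-\chi(A^0)=\begin{cases}c&\text{if }\eta=-1,\\ c-\sum_i(\lambda_i-\rho_i)/n&\text{if }\eta=1.\end{cases}
\]

It remains to find $\chi_{\rm inv}$, the trace on the part of the $\CC[t]$-module $\cE(A)$ supported at the points $\zeta\neq0$. If $\eta=-1$, then $\iota$ exchanges the parts at $\zeta$ and $-\zeta$, so $\chi_{\rm inv}=0$. If $\eta=1$, then $(u^{-p_i-p_j}A_{ij})$ is a symmetric matrix over $\CC[t^{\pm1}]$ and $\iota$ is transposition. Over the local ring at $\zeta$ this matrix is congruent to a diagonal one, so the trace at $\zeta$ is the order of vanishing of its determinant. Hence $\chi_{\rm inv}$ is the dimension of a component of the invertible part, namely $\sum_i(\lambda_i-\rho_i)/n$.

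In both cases $r-1\leq\chi(A)-\chi(A^0)=c\leq r/2$, so $r\leq2$.
\end{proof}

\subsection{The stationary blocks}
Let $i<j$ be indices of orthogonal segments, and let $s\in\{1,\dots,n\}$ be congruent to $b_i-b_j$, equivalently to $p_i-p_j$, modulo $n$. We call $(i,j)$ a \emph{link} if $s\leq\lambda_i$ and $s<n_0$. Its \emph{short} index is $i$ and its \emph{long} index is $j$. After a translation, $I_i=(a,b)$ and $I_j=(a',b')$ with $b'=b-s$, so that $a'<a\leq b'<b$. We put
\[
I_i^\sharp=I_i\cap I_j=(a,b'),\qquad I_j^\sharp=I_i\cup I_j=(a',b).
\]
Whenever we compare the segments of a link, they are in this relative position.

\begin{lemma}\label{lem:blocks}
Let $A\in\cS$.
\begin{itemize}
\item[$(i)$] Assume that $r=1$, or that $r=2$, $\sigma\neq\id$ and $A_{11}=A_{22}=0$. Write $A_{i,\sigma i}=A^0_{i,\sigma i}D_i$, so that $M_A=\bigoplus I_i[D_i]$. Then $A$ is stationary if and only if $D_1^*=D_1$, and in that case $D_{\sigma1}=D_1$.
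\item[$(ii)$] Assume that $r=2$, $\sigma=\id$ and $A_{21}\neq0$. Translate so that $p_1-p_2=s\in\{1,\dots,n\}$, and write $A^0_{22}=-c^2t^du^{-2s}A^0_{11}$, where $c\in\CC^*$ and $nd=\lambda_2-\lambda_1+2s$. Then $A$ is stationary if and only if $(1,2)$ is a link and
\begin{equation}\label{eq:block}
A=A^0_{11}D_1\begin{pmatrix}1&c\xi u^{-s}\\ c\xi u^{-s}&c^2u^{-2s}(\xi^2-t^dQ)\end{pmatrix}.
\end{equation}
Here $D_1,Q\in\CC[y]$ are $*$-invariant with constant term $1$, we have $n\deg D_1\leq\lambda_1-s$, and $Q$ has leading term $\xi^2y^d$ with $\xi\neq0$. In that case $M_A\cong I_1^\sharp[D_1]\oplus I_2^\sharp[D_2]$, where $D_2=D_1Q$.
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ Since $A$ is Hermitian, $D_{\sigma1}=D_1^*$. If $D_1^*=D_1$, all entries of $\Phi_A(B)$ are multiples of $f=A_{1,\sigma1}$, so $A$ is stationary.

The converse needs proof only for $r=2$ and $\eta=-1$. We may assume $p_1-p_2=s$ with $0\leq s<n$, and $f=u^{\lambda_1}T^kD_1$. The space $\Phi_A(\Lambda)$ contains
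\[
\diag\big(\tr(u^sf),0\big)\qquad\text{and}\qquad\diag\big(0,\tr(u^{n-s}T^{-1}f)\big).
\]
If $k$ is odd, the first entry is $u^{\lambda_1+s}T^k(D_1-D_1^*)$. If $k$ is even, then $s>0$ because $I_1$ is not orthogonal, and the second entry is $u^{\lambda_1+n-s}T^{k-1}(D_1-D_1^*)$. As $y$ divides $D_1-D_1^*$, the matrix in question lies in $\cL$ in either case. Hence $D_1=D_1^*$.

$(ii)$ Write $A=\left(\begin{smallmatrix}f&h^*\\h&g\end{smallmatrix}\right)$ and $B=\left(\begin{smallmatrix}\beta_1&w\\ \beta&\beta_2\end{smallmatrix}\right)$, where $w\in R_s$. The entries of $\Phi=\Phi_A(B)$ are
\[
\Phi_{11}=\tr(\beta_1)f+\tr(wh),\quad\Phi_{21}=\beta f+(\beta_1^*+\beta_2)h+w^*g,\quad\Phi_{22}=\tr(\beta_2)g+\tr(\beta h^*).
\]
Computing the matrix trace of $\Phi A^{-1}$ gives
\begin{equation}\label{eq:trace}
\Phi_{11}g+\Phi_{22}f-\tr(\Phi_{21}h^*)=\tr(\beta_1+\beta_2)\det A .
\end{equation}
If $\Phi\in\cL$, the left-hand side has smaller $\deg_u$ than $\det A$, so both sides vanish.

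Let $A$ be stationary. Fix $w\in R_s$ and $\alpha\in R_0$ with $\alpha^*=-\alpha$. We can find $B$ with this entry $w$, with $\beta_1$ and $\beta_2-\alpha$ both $*$-invariant, and with $\Phi\in\cL$. Indeed, first choose $\beta_1$ by dividing $\tr(wh)$ by $f$. Then adjust $\beta$ and $\beta_2$ in turn, dividing $\Phi_{21}$ by $f$ and $\Phi_{22}$ by $g$; the process stops because $\deg_uh<\lambda_1\leq\lambda_2$. Now $\Phi=0$, and \eqref{eq:trace} gives $\beta_1+\beta_2=\alpha$. Thus
\begin{equation}\label{eq:divides}
f\mid\tr(wh),\qquad f\mid\alpha h+w^*g .
\end{equation}
Taking $w=u^s$ if $\eta=1$, and $(w,\alpha)=(0,t)$ if $\eta=-1$, we get $f\mid th$. The quotient lies in $R_{-s}$ and has $\deg_u<n$. Hence $h=c\xi u^{-s}f$ for some $\xi\in\CC^*$, and $u^s\mid f$. If $\eta=1$ and $s=n$, then $w=T$ would give $f\mid h$, which is impossible. So $(1,2)$ is a link. Finally $(w,\alpha)=(u^s,0)$ gives $g=u^{-2s}\gamma f$ with $\gamma=\gamma^*\in t\CC[t]$. This is \eqref{eq:block}.

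Conversely, let $A$ have this shape and suppose $\Phi\in\cL$. If $s<n$, then $w\in u^s\CC[t]$. If $s=n$, then $\eta=-1$, so $\tr(t^{-1})=0$ and $t^2\mid\gamma$. In both cases $f$ divides $\tr(wh)$ and $w^*g$. By \eqref{eq:trace} the polynomial $\beta_1^*+\beta_2$ is divisible by $t$, and $f\mid th$. So $f$ divides $\Phi_{11}$ and $\Phi_{21}$, which therefore vanish. Then $\Phi_{22}=0$ by \eqref{eq:trace}.

The entry $A_{12}$ divides all the others. Elementary operations thus reduce $A$ to an antidiagonal matrix with $A_{12}$ in the first row and $-\det A/A_{12}$ in the second. Up to units these entries are $u^{\lambda_1-s}D_1$ and $u^{\lambda_2+s}D_1Q$, which gives $M_A$.
\end{proof}

\subsection{Equations of the stationary locus}
Let $\pi$ be a set of pairwise disjoint links, and put $I_i^\sharp=I_i$ if $i$ belongs to no link of $\pi$. Let $\delta_1,\dots,\delta_r$ be non-negative integers with $n\delta_i$ at most the length of $I_i^\sharp$. We denote by $N_i$ the segment obtained from $I_i^\sharp$ by moving its right endpoint $n\delta_i$ to the left.

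\begin{definition}\label{def:datum}
The pair $(\pi,\delta)$ is a \emph{datum} for $e$ if the following conditions hold.
\begin{itemize}
\item[(D1)] For all $i$ we have $\delta_{\sigma i}=\delta_i$ and $n_0\mid n\delta_i$. For $(i,j)\in\pi$, the segments $N_i$ and $N_j$ have the same length.
\item[(D2)] For $(i,j)\in\pi$ and $k\neq i,j$, no translate of $I_k$ or of $I_k^\sharp$ lies strictly between $I_i^\sharp$ and $I_j^\sharp$.
\item[(D3)] If $\delta_i<\delta_k$, no translate of $N_k$ is properly contained in $N_i$.
\end{itemize}
The \emph{remainder} of the datum is the module $\bigoplus N_i$. Let $0=d_0<\dots<d_\ell$ be the elements of $\{0,\delta_1,\dots,\delta_r\}$, and define $v(i)$ by $\delta_i=d_{v(i)}$. The \emph{graph} $\Gamma$ of the datum has vertices $0,\dots,\ell$ and one edge from $v(i)$ to $v(j)$ for each $(i,j)\in\pi$.
\end{definition}

Note that $\delta_i<\delta_j$ for $(i,j)\in\pi$, by (D1). Let $\cQ$ be the affine space of tuples $(Q_1,\dots,Q_\ell)$ of $*$-invariant polynomials in $y$ with $Q_l(0)=1$ and $\deg Q_l\leq d_l-d_{l-1}$. Let $z_l$ be the coefficient of $y^{d_l-d_{l-1}}$ in $Q_l$. Equations \eqref{eq:ZG} define a subscheme $Z(\pi,\delta)$ of $\cQ\times\CC^\pi$, which is the product of $Z_\Gamma$ and an affine space. It is finite and flat over $\cQ$, and \'etale where all $z_l\neq0$. So it is reduced, and this open subset is dense.

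To a point of $Z(\pi,\delta)$ we attach the polynomials $D_i=Q_1\cdots Q_{v(i)}$ and a matrix $A\in\cS$. On $\alpha=(i,j)\in\pi$ it is given by \eqref{eq:block} with $Q=D_j/D_i$ and $\xi=\xi_\alpha$. Its only other non-zero entries are $A_{k,\sigma k}=A^0_{k,\sigma k}D_k$ for the remaining indices $k$. The $\xi_\alpha$ and the coefficients of the $D_i$ are polynomial functions of $A$. So are the coefficients of the $Q_l$, which are quotients of power series with constant term $1$. Hence $Z(\pi,\delta)$ is a closed subvariety of $\cS$, and it contains $A^0$.

Over $R[u^{-1}]$ the matrix $A$ is equivalent to $\diag(D_i)$. Thus \emph{the $D_i$ are the invariant factors of $y$ on each component of the invertible part of $M_A$}, normalized to have constant term $1$.

\begin{theorem}\label{thm:slice}
The set of stationary matrices is the union of the varieties $Z(\pi,\delta)$, over all data for $e$. Every stationary $A$ is a point with all $z_l\neq0$ of one of them, and the nilpotent part of $M_A$ is then the remainder of that datum.
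\end{theorem}
\begin{proof}
By Proposition \ref{prop:two} and Lemma \ref{lem:blocks}, it is enough to consider a matrix $A$ all of whose blocks are stationary and of the kinds described in that lemma. Let $\pi$ be the set of blocks of the second kind and put $\delta_i=\deg D_i$. Then (D1) holds. For a block $\alpha$ put
\[
M_\alpha=\bigoplus_{i\in\alpha}I_i^\sharp[D_i],\qquad M_\alpha^\sharp=\bigoplus_{i\in\alpha}I_i^\sharp,\qquad M^0_\alpha=\bigoplus_{i\in\alpha}I_i .
\]
For $\alpha\neq\beta$, the $(\alpha,\beta)$-part of $\Phi_A(B)$ is $B_{\alpha\beta}A_\beta+A_\alpha(B_{\beta\alpha})^\dagger$, where $B_{\alpha\beta}$ and $B_{\beta\alpha}$ are independent. Therefore $A$ is stationary if and only if all the surjections $\widetilde\cL_{\alpha\beta}\to\Ext^1(M_\beta,M_\alpha)$ are injective. By Lemmas \ref{lem:div} and \ref{lem:between},
\[
\ext(M_\beta,M_\alpha)\leq\ext(M^\sharp_\beta,M^\sharp_\alpha)\leq\ext(M^0_\beta,M^0_\alpha)=\dim\widetilde\cL_{\alpha\beta}.
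\]
The second inequality passes through both $\ext(M^\sharp_\beta,M^0_\alpha)$ and $\ext(M^0_\beta,M^\sharp_\alpha)$. So it is an equality for all $\alpha\neq\beta$ exactly when (D2) holds. The first is always an equality exactly when the $D_i$ are totally ordered by divisibility and (D3) holds; inside a block these two conditions are automatic.

Hence the stationary matrices are precisely the points with all $z_l\neq0$ of the varieties $Z(\pi,\delta)$. The theorem follows, because they form a closed set.
\end{proof}

\begin{proposition}\label{prop:unique}
Every datum satisfies $\delta_1\leq\dots\leq\delta_r$. A datum for $e$ is determined by its remainder and by the partition formed by the non-zero $\delta_i$.
\end{proposition}
\begin{proof}
Let $(i,j)\in\pi$, and let $X$ be a translate of $I_k$ or $I_k^\sharp$ with $k\neq i,j$. A segment of length at least $\lambda_j$ inside $I_j^\sharp$ contains $I_i^\sharp$ properly. A segment of length at most $\lambda_i$ containing $I_i^\sharp$ lies properly inside $I_j^\sharp$. So (D2) gives:
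\begin{itemize}
\item[(a)] if $X\subsetneq I_j^\sharp$, then $X$ is shorter than $I_j$;
\item[(b)] if $X\supsetneq I_i^\sharp$, then $X$ is longer than $I_i$.
\end{itemize}

\noindent{\it Claim. If $i<k$ and $(i,k)\notin\pi$, no translate of $I_k^\sharp$ is properly contained in $I_i^\sharp$.}
Suppose $I_k^\sharp\subsetneq I_i^\sharp$, and recall $\lambda_i\leq\lambda_k$. If $i$ is not a long index, then $k$ must be short, against (b). If $k$ is not short, then $i$ must be long, against (a). So $i$ is long and $(k,l)\in\pi$ for some $l$. By (a), neither $I_k$ nor $I_l$ is properly contained in $I_i^\sharp$. As $I_i^\sharp$ properly contains $I_k\cap I_l$, it lies strictly between $I_k^\sharp$ and $I_l^\sharp$. This contradicts (D2) and proves the Claim.

Suppose $i<k$ and $\delta_k<\delta_i$; then $(i,k)\notin\pi$. Translate $N_k=(c,d)$ and $N_i=(c',d')$ so that $c'\leq c<c'+n$. If $d'+n\leq d$, a translate of $N_i$ is properly contained in $N_k$, against (D3). Otherwise $I_k^\sharp\subsetneq I_i^\sharp$, against the Claim. Hence $\delta$ is non-decreasing, and so it is determined by the partition.

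Let $\rho_i$ be the length of $N_i$, and suppose $i<k$ and $a_i\equiv a_k$ modulo $n$. Then $\rho_i\leq\rho_k$: this follows from (D1) if $(i,k)\in\pi$, from the Claim if $\delta_i=\delta_k$, and from (D3) if $\delta_i<\delta_k$. The remainder determines the multiset of the $\rho_i$ with $a_i$ in a given class, so it determines each $\rho_i$. We therefore know every $I_i^\sharp$, and in particular the short indices.

Finally let $(i,j)\in\pi$. Consider the translates of the $I_k$, $k\neq i$, that properly contain $I_i^\sharp$ and share its right endpoint. By (D2), $j$ is the only index that gives the shortest of them. This determines $\pi$.
\end{proof}

\section{Parametrization and singularities of sheets}\label{sec:sheets}

\subsection{Parametrization of sheets and of their nilpotent orbits}
A nilpotent element $e\in V_{(d)}$, or its module, is called \emph{rigid} if $K\cdot e$ is open in $V_{(d)}$. We say that $x\in V$ has \emph{type} $(N,\nu)$ if the nilpotent part of $M_x$ is isomorphic to $N$, and $t$ is semisimple on a component of the invertible part, with eigenvalue multiplicities forming the partition $\nu$. Let $V(N,\nu)$ be the set of elements of this type.

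A module $M$ with a form on which $u$ is bijective amounts to a vector space $U=M_a$ with the $\varepsilon$-symmetric form $\langle v,u^{-2a}w\rangle$ and an invertible operator $t$ with adjoint $\eta t$. So a type occurs in $V$ exactly when $N$ carries a form, $\dim N_a+|\nu|=\dim E_a$ for all $a$, the parts of $\nu$ are even if $\varepsilon=-1$, and they have even multiplicities if $\eta=-1$. We only consider these types, which are finite in number.

\begin{lemma}\label{lem:types}
The set $V(N,\nu)$ is the $K$-saturation of an irreducible locally closed set $Y$, and it lies in some $V_{(d)}$. It is open in $V_{(d)}$ if $N$ is rigid, and has empty interior in $V_{(d)}$ otherwise.
\end{lemma}
\begin{proof}
Write $x\in V(N,\nu)$ as an orthogonal sum $x_0\oplus x_1\oplus\dots\oplus x_q$. Here $x_0$ is nilpotent, and each other summand corresponds to one eigenvalue of $t$, or to a pair of opposite eigenvalues if $\eta=-1$. Let $(K_j,V_j)$ be the pairs attached to the summands. By Lemma \ref{lem:orbits} we can take for $Y$ the set of elements obtained by rescaling $x_1,\dots,x_q$ while keeping their spectra disjoint.

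There are no morphisms or extensions between modules with disjoint spectra. Hence $K\times\prod V_j\to V$ is smooth at $(1,x)$, and near $x$ the dimension of the stabilizer is additive on $\prod V_j$. By semicontinuity, a nearby point of $\prod V_j$ lies in $V_{(d)}$ exactly when each of its components has the same orbit dimension as $x_j$.

For $j\geq1$, the stabilizer of a point near $x_j$ is the centralizer of a self-adjoint operator $t$ in an orthogonal or symplectic group if $\eta=1$. If $\eta=-1$, it is the centralizer of $t$ in the general linear group of one of its two spectral subspaces. It has the same dimension as for $x_j$ only if this operator is scalar, so the type of the summand is unchanged. Thus $x$ is an interior point of $V(N,\nu)$ in $V_{(d)}$ if and only if $x_0$ is rigid.
\end{proof}

Let $\Sigma(N,\nu)$ be the closure of $V(N,\nu)$ in $V_{(d)}$. For a nilpotent $e$, we write $\mu_e$ for the morphism $\mu$ of \S\ref{subsec:slice}. The next lemma is the usual argument with associated cones, cf.\ \cite{BK} and \cite[\S2]{BH}.

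\begin{lemma}\label{lem:cover}
For every $x\in V_{(d)}$ there is a nilpotent $e\in V_{(d)}\cap\overline{K\cdot\CC^*x}$, and $x$ lies in the image of $\mu_e$.
\end{lemma}
\begin{proof}
We may assume that some homogeneous invariant of positive degree does not vanish at $x$. Then the cone $\overline{K\cdot\CC^*x}$ has dimension $d+1$, and the zero set of this invariant on it is nilpotent and of dimension $d$. There are finitely many nilpotent orbits, so this zero set contains an orbit $K\cdot e$ of dimension $d$. The image of $\mu_e$ is a $K\times\CC^*$-stable open neighbourhood of $e$, so it contains $x$.
\end{proof}

\begin{theorem}\label{thm:param}
\begin{itemize}
\item[$(i)$] The assignment $(N,\nu)\mapsto\Sigma(N,\nu)$ is a bijection from the types with $N$ rigid to the $K$-sheets of $V$.
\item[$(ii)$] A nilpotent element is rigid if and only if it has no datum with $\delta\neq0$. It is enough to test the data with all $\delta_i\in\{0,n_0/n\}$.
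\item[$(iii)$] For any type, a nilpotent $e$ lies in $\Sigma(N,\nu)$ if and only if it has a datum $(\pi,\delta)$ with remainder $N$ whose non-zero $\delta_i$ form the partition conjugate to $\nu$. This datum is unique, and $\mu_e^{-1}(\Sigma(N,\nu))$ is the restriction of $\cP$ to $Z(\pi,\delta)$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $Z^\circ(\pi,\delta)$ be the dense open subset of $Z(\pi,\delta)$ where $Q_1\cdots Q_\ell$ has $d_\ell$ distinct roots. Its points have type $(N,\nu)$, where $N$ is the remainder and $\nu$ is conjugate to $\delta$. By Theorem \ref{thm:slice} and Lemma \ref{lem:cover}, the elements having a type are therefore dense in each $V_{(d)}$. Now $(i)$ follows from Lemma \ref{lem:types}.

The only stationary matrix with a nilpotent module is $A^0$. So $e$ is rigid exactly when $A^0$ is isolated in the stationary locus, that is, when no $Z(\pi,\delta)$ has positive dimension. If $\delta\neq0$, apply Theorem \ref{thm:slice} to a point of $Z(\pi,\delta)$ with $Q_1=1+y^{n_0/n}$ and $Q_l=1$ for $l>1$. This gives a non-zero datum with values in $\{0,n_0/n\}$ and proves $(ii)$.

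By Theorem \ref{thm:slice} and Proposition \ref{prop:unique}, the set of stationary matrices of type $(N,\nu)$ is empty if there is no datum as in $(iii)$. Otherwise it is $Z^\circ(\pi,\delta)$ for the unique such datum. Since $\mu_e$ is open, taking preimages commutes with taking closures, and $(iii)$ follows.
\end{proof}

\begin{rem}
Read backwards, part $(iii)$ is an induction procedure. One lengthens the segments of $N$, together with some segments of length zero, by the amounts $n\delta_i$. One then replaces each pair $I_i^\sharp,I_j^\sharp$ of a link by $I_i,I_j$. For $m=1$ these steps are the addition of columns and the collapse of \cite{Ke,Sp}, and links play the role of the $2$-steps of \cite{PT}. For $m>1$ several nilpotent orbits can result.
\end{rem}

\subsection{Local structure and orbit spaces}
We say that an edge with endpoints $v<w$ has \emph{span} $w-v$, and that it \emph{covers} $l$ if $v<l\leq w$.

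\begin{lemma}\label{lem:ZG}
The variety $Z_\Gamma$ is a complete intersection. Its irreducible components are permuted transitively by the sign changes of the $\xi_\alpha$, and each has normalization $\CC^\ell/H$ for a subgroup $H\subset\{\pm1\}^\ell$. It is normal if and only if no $l$ is covered by two edges. It is smooth if and only if, in addition, all edges have span $1$. Both properties can be tested at the origin.
\end{lemma}
\begin{proof}
We have seen that $Z_\Gamma$ is reduced, and finite and flat over $\CC^\ell$. Its components are the images of the finite maps $z_l=\zeta_l^2$, $\xi_\alpha=\pm\zeta_{v+1}\cdots\zeta_w$. The general fibres of such a map are the orbits of the group $H$ of sign changes of the $\zeta_l$ that fix all the $\xi_\alpha$.

If two edges cover $l$, then $Z_\Gamma$ has several branches along $z_l=0$. Otherwise it is a product of an affine space and normal hypersurfaces $\xi^2=z_{v+1}\cdots z_w$. Such a hypersurface is smooth, or smooth at the origin, exactly when $w=v+1$.
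\end{proof}

\begin{theorem}\label{thm:geometry}
Let $\Sigma=\Sigma(N,\nu)$, for instance a $K$-sheet. For a nilpotent $e\in\Sigma$, let $\Gamma_e$ be the graph of the datum in Theorem \ref{thm:param}~$(iii)$, and let $\Sigma_e$ be the intersection of $\Sigma$ with the image of $\mu_e$.
\begin{itemize}
\item[$(i)$] The sets $\Sigma_e$ form an open cover of $\Sigma$. Every point of $\Sigma_e$ is smoothly equivalent to a point of $Z_{\Gamma_e}$, and $e$ is smoothly equivalent to the origin.
\item[$(ii)$] The variety $\Sigma$ is a local complete intersection. The singularities of its normalization, hence of the normalization of any sheet, are quotient singularities by elementary abelian $2$-groups.
\item[$(iii)$] The geometric quotient $\Sigma/K$ exists as a smooth scheme of finite type. It is covered by the affine spaces $\Sigma_e/K\cong\cQ$, and it is separated if and only if $\Sigma$ contains only one nilpotent $K$-orbit.
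\end{itemize}
\end{theorem}
\begin{proof}
The set $\Sigma$ is closed in $V_{(d)}$ and stable under $K\times\CC^*$, so the $\Sigma_e$ cover it by Lemma \ref{lem:cover}. Put $Z=Z(\pi,\delta)$. Theorem \ref{thm:param}~$(iii)$ gives smooth surjective morphisms
\[
Z\longleftarrow\cP|_Z\longrightarrow\Sigma_e .
\]
This proves $(i)$, and $(ii)$ follows from Lemma \ref{lem:ZG}.

The invariant factors $D_i$ depend only on the module, so $\cP|_Z\to\cQ$ is constant on the fibres of $\mu_e$. The fibre product of $\cP|_Z$ with itself over $\Sigma_e$ is reduced. Hence this morphism descends to a $K$-invariant morphism $q_e\colon\Sigma_e\to\cQ$, which is flat and surjective because $Z\to\cQ$ is.

Changing the sign of one $\xi_\alpha$ is a congruence by a diagonal matrix of signs, so it preserves the isomorphism class of $M_A$. The quotient of $Z$ by these sign changes is $\cQ$. It follows that the fibres of $q_e$ are single $K$-orbits, and that invariant functions on $q_e^{-1}(U)$ come from $U$ for every open $U\subset\cQ$. Thus $q_e$ is a geometric quotient.

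Geometric quotients restrict to stable open subsets and are unique, so they glue. The space $\cQ$ depends only on $\nu$, and the $q_e$ agree on overlaps. The resulting map $\Sigma/K\to\cQ$ is an isomorphism on each chart. Each chart contains exactly one nilpotent orbit, lying over $(1,\dots,1)$. This gives the last claim.
\end{proof}

\begin{rem}\label{rem:typeA}
For an inner grading of $\mathfrak{sl}$ or $\mathfrak{gl}$ there is no form: up to a trivial summand, the $\theta$-group is the group of units of $\widetilde\fk$ acting on $\widetilde V$. One uses matrices $\bigoplus P_{b_j}\to\bigoplus P_{a_i}$, with $A^0=\diag(u^{\lambda_i})$ and $\cS=A^0+\widetilde\cL$. A matrix is stationary when $\widetilde\cL\to\Ext^1(M_A,M_A)$ is injective. The elements $HA-AH$ force it to be diagonal, and Lemma \ref{lem:div} gives (D3). So Theorems \ref{thm:slice}, \ref{thm:param} and \ref{thm:geometry} hold with the same proofs, with $\pi=\emptyset$ and without any condition involving $\sigma$, $*$ or parity. In particular all sheets are smooth.
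\end{rem}

\subsection{Smoothness questions}
Two edges \emph{cross} if their endpoints $v<w$ and $v'<w'$ satisfy $v<v'<w<w'$. We say that $\Gamma$ \emph{fits on $o$ pages} if its edges can be coloured with $o$ colours so that no two of the same colour cross. This means that $\Gamma$ can be drawn in a book with $o$ pages, with its vertices in order along the spine. For $o=0$ it means that there are no edges.

\begin{theorem}\label{thm:pages}
\begin{itemize}
\item[$(i)$] The graph of every datum fits on $o$ pages. Every point of a $K$-sheet is smoothly equivalent to the origin of $Z_\Gamma$ for a graph $\Gamma$ that fits on $o$ pages.
\item[$(ii)$] Conversely, let $\Gamma$ fit on $o$ pages and have $g$ edges, and let $n>4g+2$. For a suitable $E$ there are a $K$-sheet $\Sigma(0,\nu)$ and a nilpotent element $e$ in it with $\Gamma_e=\Gamma$.
\end{itemize}
\end{theorem}
\begin{proof}
$(i)$ Colour $(i,j)\in\pi$ by the class of $(a_i+b_i-n\delta_i)/2$ modulo $n$. By (D1) this is an orthogonal end. Suppose that $(i,j)$ and $(k,l)$ have the same colour and that $\delta_i<\delta_k<\delta_j<\delta_l$. Measuring from this end, we have up to translation
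\[
I_i=(-p,p+n\delta_i),\quad I_j=(-q,q+n\delta_j),\quad N_i=(-p,q),\quad N_j=(-q,p),
\]
where $q=p-s$, so that $q<p<q+n_0$. Define $p'$ and $q'$ for $(k,l)$ in the same way.

Distinct values of $n\delta$ differ by at least $n_0$. Hence a segment
\begin{equation}\label{eq:forbidden}
(-x,x'+n\delta_k)\qquad\text{with }q\leq x<q+n_0\text{ and }q\leq x'\leq p,
\end{equation}
once translated by $n(\delta_i-\delta_k)$, lies strictly between
\[
I_i^\sharp=(-p,q+n\delta_i)\qquad\text{and}\qquad I_j^\sharp=(-q-n(\delta_j-\delta_i),p+n\delta_i).
\]
Applying (D2) to $I_k$ gives $p'\notin[q,p]$. In the same way, (D2) for the link $(k,l)$ and the segment $I_j$ gives $q\notin[q',p']$.

If $p'<q$, then $N_k\subsetneq N_i$, against (D3). So $p'>p$, and therefore $q<q'$. By (D3), neither $N_j$ nor its translate by $-n_0$ is properly contained in $N_k=(-p',q')$. This gives $q'<p$ and $p'<q+n_0$. But then $I_k^\sharp=(-p',q'+n\delta_k)$ has the form \eqref{eq:forbidden}, against (D2). So the graph fits on $o$ pages.

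Near a point of $Z_\Gamma$ where $z_l\neq0$, we can absorb a square root of $z_l$ into the $\xi_\alpha$. This merges the vertices $l-1$ and $l$ and deletes the edges between them, which creates no crossing. The second claim now follows from Theorem \ref{thm:geometry}.

$(ii)$ Use the orthogonal ends as colours, and number the edges by non-increasing span. Let the $k$-th edge have colour $c\in\{0,n/2\}$ and endpoints $v<w$. Choose $p\in\{k-\frac12,k\}$ with $c+p\in\kappa+\frac12+\ZZ$, and take the orthogonal segments
\[
I=(c-p,\,c+p+n_0v),\qquad J=(c+p,\,c-p+n_0w).
\]
They form a link with $s=2p$, and $I^\sharp$, $J^\sharp$ have lengths $n_0v$, $n_0w$. For each vertex $v\geq1$, add the dual segments $(a,a+n_0v)$ and $(-a,-a+n_0v)$, where $|a-n/4|\leq\frac12$. Let $M_e$ be the sum of all these segments. Let $\pi$ consist of the links just constructed, and choose $\delta$ so that all $N_i$ have length zero. Then (D1) and (D3) hold, and the graph is $\Gamma$.

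We check (D2) for the link $(I,J)$. The right endpoint of a segment between $I^\sharp$ and $J^\sharp$ lies in $[c-p,c+p]$ modulo $n$. Since $n>4g+2$, a segment violating (D2) must come from an earlier edge of the same colour. It is then
\[
\big(c\pm p'-n_0(v'-v),\ c\pm p'+n_0v\big),
\]
with independent signs, where $p'<p$ and $v'$ is an endpoint of that edge. Its left endpoint must lie in $[c+p-n_0(w-v),c-p]$, which forces $v<v'<w$. The two edges do not cross, so the earlier one has smaller span. This contradicts the numbering.

Hence $(\pi,\delta)$ is a datum. Its remainder is $0$, which is rigid, and Theorem \ref{thm:param} concludes the proof.
\end{proof}

We can now say exactly how far Im Hof's theorem extends.

\begin{theorem}\label{thm:smooth}
Fix $(n,\kappa,\varepsilon,\eta)$. If $o=0$ or $n\leq2$, all sheets and all $K$-sheets are smooth. In every other case there is a space $E$ for which some sheet of $(G_0,V)$ is smoothly equivalent, at a nilpotent point, to the vertex of the cone $\xi^2=z_1z_2$.
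\end{theorem}
\begin{proof}
If $o=0$ there are no links. Let $n\leq2$ and $(i,j)\in\pi$. Every segment with length in $[\lambda_i,\lambda_j]$ and right endpoint in $[b_i-s,b_i]$ lies strictly between $I_i^\sharp$ and $I_j^\sharp$. These right endpoints represent all classes modulo $n$, so (D2) forces $j=i+1$. Since $\delta$ is non-decreasing, the edges of $\Gamma$ have span $1$ and no two are parallel. So $K$-sheets are smooth by Lemma \ref{lem:ZG} and Theorem \ref{thm:geometry}, and sheets are their connected components.

Now let $o\geq1$, so that $\varepsilon=1$, and let $n\geq3$. Choose $p\geq n$ in $\kappa+\frac12+\ZZ$ and put
\[
I_1=(-p,p),\qquad I_2=I_3=(-p-1,p+1+n),\qquad I_4=(-p+1-2n,p-1+2n).
\]
Then $(1,4)$ is a link with $s=1$. Take $\pi=\{(1,4)\}$ and $\delta=(0,2,2,4)$. Condition (D2) holds because $p+1$ is congruent to neither $p-1$ nor $p$. Up to translation,
\[
N_1=(-p,p-1),\qquad N_2=N_3=(-p-1,p+1-n),\qquad N_4=(-p+1,p),
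\]
so (D1) holds. Condition (D3) holds because neither $[1,n-2]$ nor $[-2,1-n]$ contains a multiple of $n$.

The irreducible variety $Z(\pi,\delta)$ lies in the slice $Z(\pi',\delta')$ of some $K$-sheet through $e$. Its entry $A_{14}$ is not identically zero and $(2,3)$ is not a link, so $\pi'=\pi$. By (D3), $\delta'_2=\delta'_3$. The polynomials $D_1,D_2,D_4$ are distinct at a general point of $Z(\pi,\delta)$, so $\delta'_1<\delta'_2<\delta'_4$. The graph of $(\pi',\delta')$ thus has a single edge, of span $2$. The $K$-sheet is normal at $e$, so it coincides with a sheet near $e$, and the claim follows.
\end{proof}

\begin{example}
Singular sheets already occur in $\fg=\mathfrak{sp}_{12}$. Take $\kappa=\frac12$ and $\varepsilon=\eta=1$. In both cases below $K=G_0$.

For $m=4$ and $\dim E_a=3$ we have $G_0=\mathrm{GL}_3\times\mathrm{GL}_3$ and $\dim V=21$. Let $e$ have segments $(-1,1)$, $(-2,2)$, $(-3,3)$. Then $\pi=\{(1,3)\}$ and $\delta=(0,1,2)$ form a datum with remainder $0$. The corresponding sheet is the one on which $t$ has generically a double and a simple eigenvalue. Its transverse slice at $e$ is the quadric cone $\xi^2=z_1z_2$, so its normalization is singular.

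For $m=6$ and $\dim E_a=2$ we have $G_0=\mathrm{GL}_2^3$ and $\dim V=14$. Let $e$ have segments $(-1,1)$, $(2,4)$, $(1,5)$, $(-2,2)$. Then $\pi=\{(1,3),(2,4)\}$ and $\delta=(0,0,1,1)$ form a datum with remainder $0$. The corresponding sheet is the one on which $t$ is generically a non-zero scalar. Its transverse slice at $e$ is the pair of lines $\xi_1^2=z_1=\xi_2^2$, so it is not normal.
\end{example}

\appendix
\section{Sheets for the connected group}\label{app}

The sheets of $G_0=K^\circ$ are the irreducible components of the $K$-sheets. If $\nu$ is empty, the $K$-sheet is a nilpotent $K$-orbit and its components are $G_0$-orbits. In the other cases the splitting resembles that of very even orbits.

\begin{proposition}
Let $\Sigma=\Sigma(N,\nu)$ with $\nu$ non-empty. Then $\Sigma$ is reducible if and only if $o\geq1$, every orthogonal end is a vertex, $N$ has no orthogonal segment, and all parts of $\nu$ are even. In that case it has two components.

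Suppose that $\Sigma$ is reducible and that $\Gamma_e$ has at least one edge. Then the number $c_l$ of edges covering $l$ is even for every $l$. Near $e$, the two components correspond to the subsets of $Z_{\Gamma_e}$ given by
\[
\prod_\alpha\xi_\alpha=\pm\prod_lz_l^{c_l/2}.
\]
\end{proposition}
\begin{proof}
The group $K/K^\circ$ is detected by the determinants at the orthogonal vertices. Let $\psi$ be their product. We may assume $\varepsilon=1$, since otherwise $K$ is connected.

We use the notation in the proof of Lemma \ref{lem:types}, and let $\nu_j$ be the multiplicity of an eigenvalue of $t$ in $x_j$. The stabilizer $K'$ of the component of $\Sigma$ containing $Y$ is generated by $K^\circ$ and by the elements that carry some point of $Y$ into $Y$. Such elements preserve $Y$. They are products of automorphisms of the $x_j$, exchanges of two summands with the same $\nu_j$, and elements conjugating one $x_j$, $j\geq1$, to $\omega x_j$, where $\omega=\exp(2\pi\sqrt{-1}/n_0)$.

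If $\eta=1$, a reflection in the automorphism group $\mathrm O_{\nu_1}$ of $x_1$ has determinant $-1$ at every orthogonal vertex. So $K'=K$ unless both ends are vertices, and then $K'\supset\ker\psi$. If $\eta=-1$, then $K$ is connected unless the orthogonal end is a vertex, and then $K^\circ=\ker\psi$. It remains to evaluate $\psi$ on the generators in these two cases.

It is trivial on the exchanges and on the automorphisms of $x_1,\dots,x_q$. The component group of the stabilizer of $x_0$ is generated by the sign changes of its orthogonal segments. Each has $\psi=-1$, since such a segment has odd dimension at its midpoint and even dimension at the other end. An element conjugating $x_j$ to $\omega x_j$ has $\psi=(-1)^{\nu_j}$. Indeed, for $\eta=1$ we may take it to act by $\omega^a$ in degree $a$, and for $\eta=-1$ it exchanges two complementary isotropic subspaces of dimension $\nu_j$ in degree $0$. This proves the first part.

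Now let $\Sigma$ be reducible. The components of $Z_{\Gamma_e}$ are unibranch at the origin by Lemma \ref{lem:ZG}, so they correspond through $\cP$ to the branches of $\Sigma$ at $e$. For $\alpha=(i,j)\in\pi$, the sign change of $\xi_\alpha$ corresponds to the element of the stabilizer of $e$ that acts by $-1$ on $I_i$. This element has $\psi=-1$, so it exchanges the two components of $\Sigma$. The branches of each component therefore form one orbit under the even sign changes.

Every component of $Z_{\Gamma_e}$ is preserved by the sign change of all edges covering $l$, which is induced by $\zeta_l\mapsto-\zeta_l$. Hence $c_l$ is even. The function $\prod\xi_\alpha/\prod z_l^{c_l/2}$ is then equal to $\pm1$ on each component, and it separates the two orbits.
\end{proof}

\end{document}
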